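# A short proof of the gluing theorem for punctured logarithmic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the gluing theorem of Abramovich, Chen, Gross and Siebert for punctured logarithmic maps and their virtual cycles, together with the properties of the moduli stacks on which it rests. A punctured map is an ordinary map with a logarithmic enhancement away from the special points, required to be given by Laurent monomials near them. Gluing then reduces to comparing monomials on the two branches of a node. Dividing by a local coordinate removes the punctures from the moduli problem and the point conditions from the obstruction theory.

## 1. Introduction

Logarithmic Gromov–Witten theory [Ch], [AC], [GS] counts curves with prescribed orders of tangency along the boundary of a log smooth variety. The punctured maps of Abramovich, Chen, Gross and Siebert [ACGS] allow these orders to be negative.

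### 1.1. Scope and motivation

The two branches of a node have opposite contact orders, so negative orders appear as soon as a stable logarithmic map is cut at a node. The main theorem of [ACGS], stated as Theorems C and D below, recovers the moduli space and its virtual cycles from the pieces. Our aim is a short proof. In order to take only definitions from [ACGS], we also prove the foundational Theorems A and B.

### 1.2. Main features of the proof

First, we record a punctured map by its restriction to the complement $U$ of the nodes and markings. Extending over a special point is then a property of this restriction (Proposition 2.3). Cutting a node does not change $U$, so gluing becomes the equivalence of two properties of one homomorphism. This equivalence is the identity (5.1), and it holds for any target. No puncturing has to be enlarged, and no tropical map has to be glued and lifted.

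Second, if $x$ is a coordinate at a puncture of contact order $u$, we multiply a chart of the pulled-back log structure by $x^{-u}$. Punctured maps become ordinary logarithmic maps without marked points (Proposition 3.2). Thus we need no stack of punctured curves, and the proofs of basicness, boundedness and stable reduction need not be adapted.

Third, dividing the coordinates of the target by $x$ absorbs the point conditions (Lemma 4.1). The obstruction theory becomes the standard one for a space of sections. Its compatibility with splitting is then a base change, with no comparison of distinguished triangles.

### 1.3. Statements of main results

Let $X\to B$ be projective and log smooth, with relative Artin fan $\mathcal X$, and let $\tau$ be a decorated global type. We write $\mathscr M(\tau)$ for the stack of $\tau$-marked stable punctured maps to $X$, and $\mathfrak M(\tau)$ for the stack of $\tau$-marked punctured maps to $\mathcal X$. A prime indicates weak markings. The definitions are recalled in §2.3 and §3.3.

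**Theorem A.** *The stacks $\mathfrak M(\tau)$ and $\mathscr M(\tau)$ are logarithmic algebraic stacks, locally of finite type, and $\mathscr M(\tau)$ is Deligne–Mumford. If the log structure of $X$ is Zariski and $\overline M_X^{\mathrm{gp}}\otimes\mathbb Q$ is globally generated, then $\mathscr M(\tau)$ is proper over $B$. If $X$ is simple, then $\mathfrak M(\tau)$ is idealized log smooth over $B$. The same holds with primes.*

Fix a set $\mathbf S$ of edges and legs of $\tau$. The evaluation stack $\mathfrak M^{\mathrm{ev}}(\tau)$ records lifts to $\underline X$ of the evaluations at $\mathbf S$. Let $\pi:D\to\mathscr M(\tau)$ be the universal curve, normalized at the nodes in $\mathbf S$. Let $f:D\to\underline X$ be the universal map and $Z\subset D$ the preimage of the sections in $\mathbf S$.

**Theorem B.** *The morphism $\varepsilon:\mathscr M(\tau)\to\mathfrak M^{\mathrm{ev}}(\tau)$ has a canonical perfect obstruction theory*
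$$\mathbb G=\big(R\pi_*f^*\Theta_{X/B}(-Z)\big)^\vee\longrightarrow\mathbb L_\varepsilon .$$
*Every perfect obstruction theory with source $\mathbb G$, in particular that of [ACGS], gives the same virtual pull-back $\varepsilon^!$. The same holds with primes.*

Now split $\tau$ along a set of edges $\mathbf E\subset\mathbf S$ into $\tau_1,\dots,\tau_r$.

**Theorem C.** *The splitting morphisms are finite and representable, and form a cartesian square*
$$\begin{array}{ccc}
\mathscr M'(\tau)&\xrightarrow{\ \delta\ }&\prod_i\mathscr M'(\tau_i)\\
{\scriptstyle\varepsilon}\downarrow&&\downarrow{\scriptstyle\hat\varepsilon}\\
\mathfrak M'^{\mathrm{ev}}(\tau)&\xrightarrow{\ \delta^{\mathrm{ev}}\ }&\prod_i\mathfrak M'^{\mathrm{ev}}(\tau_i).
\end{array}$$
*The obstruction theory of $\hat\varepsilon$ pulls back to that of $\varepsilon$. The same holds without primes whenever that square is defined, that is, whenever splitting preserves markings. On Chow groups,*
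$$\hat\varepsilon^!\,\delta^{\mathrm{ev}}_*=\delta_*\,\varepsilon^!.$$

A tilde indicates that the nodes in $\mathbf E$, or the markings created from them, carry logarithmic sections.

**Theorem D.** *The square*
$$\begin{array}{ccc}
\widetilde{\mathfrak M}'^{\mathrm{ev}}(\tau)&\longrightarrow&\prod_i\widetilde{\mathfrak M}'^{\mathrm{ev}}(\tau_i)\\
\downarrow&&\downarrow\\
\prod_{\mathbf E}X&\xrightarrow{\ \Delta\ }&\prod_{\mathbf E}X\times_BX
\end{array}$$
*identifies $\widetilde{\mathfrak M}'^{\mathrm{ev}}(\tau)$ with the open and closed substack of the fs fiber product on which paired markings have opposite contact orders. It is cartesian if the contact orders of the edges in $\mathbf E$ are monodromy-free.*

Two provisos deserve comment.

- Monodromy-freeness is absent from the printed statement of Theorem D in [ACGS], but is assumed in its proof (Theorem 5.8, Step 3). Our statement also describes what happens without it.
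- Splitting can fail to preserve markings, although [ACGS, Prop. 5.4] asserts that it does; see Example 5.4. For simple $X$, the setting of the gluing theorem in [ACGS], this does not affect the formula: marked and weakly marked stacks have the same Chow groups (Lemma 3.3).

Both provisos hold automatically for realizable types on simple targets (Lemma 5.3).

### 1.4. Organization of the paper

In §2 we describe punctured maps by their restriction to $U$. Theorem A is proved in §3 and Theorem B in §4. Theorems C and D are proved in §5. The proof of Theorem D can be read directly after §2.

### 1.5. Relation to other work

The theorems are due to [ACGS], and so are several ingredients. The sheaf $M^\infty$ below is their final puncturing (Remark 2.3 there), and the formula $\rho=\lambda_1\lambda_2$ is in their Lemma 5.10. Our §§3.3–3.4 shorten arguments of their §3.5. Their use of sections is related to Parker's cut curves [Pa].

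The closest later work is by Holmes and Spelier [HS], who glue log curves along logarithmic sections and prove a universal property in terms of pierced curves. Proposition 5.2 is its counterpart for punctured maps. Herr, Holmes and Spelier [HHS] prove splitting theorems for pierced maps. These form a different moduli space, whose properness they deduce from the punctured theory. Johnston [Jo], also building on [ACGS], removes global generation from Theorem A. We do not reprove that extension.

The divisibility conditions in Proposition 3.2 resemble those of Gathmann [Ga], and twisting line bundles by contact orders is familiar. We have not seen a twist of the log structure used to eliminate punctures. Lemma 4.1 is the classical dilatation [BLR, §3.2], and the argument of §4.3 is Siebert's [Si].

### 1.6. Conventions

The ground field $\Bbbk$ is algebraically closed of characteristic $0$. The base $B$ is the standard log point or is log smooth over $\Bbbk$. Log schemes and fiber products are fs, except that punctured curves are only fine. Unlabelled products of targets and of stacks of maps are over $B$. Stalks are étale, $\alpha$ denotes structure maps, and $\overline M=M/\mathcal O^\times$. Chow groups are those of [Kr], with rational coefficients, computed on quasi-compact open substacks.

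In the factorization $X\to\mathcal X=B\times_{\mathcal A_B}\mathcal A_X\to B$, the first map is strict, smooth and representable. The second is log étale and quasi-separated, with affine stabilizers [ACMW, Cor. 3.3.5], [AW, Lem. 2.5.5].

Let $\Sigma$ be the generalized cone complex of $X$. The target is *simple* if $\Sigma$ is a cone complex. In that case $\mathcal A_X$ is covered by open Artin cones [CCUW, Thm. 6.11], so log structures pulled back from it are Zariski.

## 2. Punctured maps

### 2.1. Monomials

Let $\pi:C\to W$ be a log curve, possibly disconnected. Let $j:U\to C$ be the complement of its *special points*, the nodes and markings. Then $U$ is schematically dense and $U\to W$ is strict.

By [Kf] (see [GS, Thm. 1.1]), $M_C$ is obtained from $\pi^*M_W$ as follows. At a marking one adjoins a generator $\mathsf x$ lifting a local equation $x$. At a node one adjoins lifts $\mathsf x,\mathsf y$ of branch coordinates $x,y$, subject to a relation $\mathsf x\mathsf y=\rho\in M_W$. So every germ of $M_C^{\mathrm{gp}}$ is a monomial
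$$\mu=h\,w\,\mathsf x^n,\qquad h\in\mathcal O_C^\times,\quad w\in M_W^{\mathrm{gp}},\quad n\in\mathbb Z,\tag{2.1}$$
with $n=0$ on $U$. We call $n$ the *slope* of $\mu$ and $\bar w\in\overline M_W^{\mathrm{gp}}$ its *value*.

The restriction $M_C^{\mathrm{gp}}\to j_*M_U^{\mathrm{gp}}$ is injective. Indeed, suppose $\mu|_U=1$. At the generic point of the branch $x\neq0$ of the fiber we find first $\bar w=0$, and then $n=0$. Hence $\mu$ is a function, and $\mu=1$ by density.

Let $M^\infty\subset M_C^{\mathrm{gp}}$ consist of those $\mu$ for which $\mu|_U\in M_U$ and $\alpha(\mu|_U)$ extends to a regular function $\alpha(\mu)$. By injectivity, $M^\infty$ is a log structure.

**Lemma 2.1.**

1. *Away from the markings, $M^\infty=M_C$.*
2. *At a marking, $M^\infty$ consists of the monomials (2.1) with $w\in M_W$ such that $n\geq0$ or $\alpha(w)=0$.*
3. *A sub-log structure of $M^\infty$ generated locally by $M_C$ and finitely many sections is fine.*

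*Proof.* Let $\mu\in M^\infty$ be a germ at a special point. At a node we may assume $n\geq0$, exchanging the branches if necessary. Where $x\neq0$ the element $\mathsf x$ is a unit, so $\mu|_U\in M_U$ forces $w\in M_W$. This proves (1).

At a marking with $n<0$, density gives $\alpha(w)=h^{-1}x^{-n}\alpha(\mu)$. Setting $x=0$ gives $\alpha(w)=0$. Conversely, if $\alpha(w)=0$, then $\alpha(\mu|_U)=0$ is regular. This proves (2).

For (3), take a chart $R\to M_C$ with $R$ the stalk of $\overline M_C$ at the given point. Up to units, the extra generators come from $R^{\mathrm{gp}}$. Together with $R$ they generate a fine monoid $R^\circ\subset R^{\mathrm{gp}}$. At a nearby point, let $F\subset R$ be the face mapping to units. The ghost stalk of our log structure is the image of $R^\circ$ in $R^{\mathrm{gp}}/F^{\mathrm{gp}}$, which is $R^\circ/F$. Thus $R^\circ$ is a chart. ∎

### 2.2. Punctured maps as meromorphic maps

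A *puncturing* $C^\circ$ of $C$ is a fine log structure $M_C\subset M_{C^\circ}\subset M_C^{\mathrm{gp}}$ extending $\alpha$, subject to the following condition. Each germ $\mu\notin M_C$ lies at a marking and has the form (2.1), with $w\in M_W$ and $\alpha(\mu)=\alpha(w)=0$. By Lemma 2.1, puncturings are exactly the fine log structures between $M_C$ and $M^\infty$.

Let $Y$ be a log algebraic stack over $B$. A *punctured map* is a $B$-morphism $f:C^\circ\to Y$. We always require it to be *pre-stable*, meaning that $M_C$ and the image of $f^\flat$ generate $M_{C^\circ}$. It is *stable* if $\underline f$ is.

**Definition 2.2.** Let $N$ be an fs log structure on $\underline C$. A morphism of log structures $\varphi:N|_U\to M_U$ is *meromorphic* at a special point $z$ if the map $N_z\to(j_*M_U^{\mathrm{gp}})_z$ lands in $M^{\mathrm{gp}}_{C,z}$. It is meromorphic if this holds at all special points.

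The slope and value of $\varphi(m)$ then define homomorphisms $u_z$ and $\operatorname{val}_z$ on $\overline N_z$. The first is the *contact order* at $z$.

**Proposition 2.3.** *Fix $C/W$ and $\underline f:\underline C\to\underline Y$ over $B$, and put $N=\underline f^*M_Y$. Restriction to $U$ is a bijection from punctured maps enhancing these data to meromorphic morphisms $\varphi:N|_U\to M_U$ under $M_B$. It commutes with base change.*

*Proof.* A meromorphic $\varphi$ is the same as a morphism of log structures $N\to M^\infty$, since $\alpha(m)$ extends $\alpha(\varphi(m))$. By Lemma 2.1(3), its image and $M_C$ generate a puncturing. This is the only puncturing for which $\varphi$ extends to a pre-stable map. Compatibility with $M_B$ can be checked on $U$, by injectivity. Restriction to $U$ clearly commutes with base change. ∎

### 2.3. Global types

A cone $\sigma\in\Sigma$ has a lattice $\Lambda_\sigma$ and a closed stratum $\mathcal X_\sigma$, with preimage $X_\sigma$. The stratum is pulled back from a reduced closed substack of $\mathcal A_X$. It is therefore cut out by a coherent monoid ideal $J_\sigma\subset\overline M_{\mathcal X}$.

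A *global contact order* for $\sigma$ is an element of the colimit of sets $\operatorname{colim}_{\sigma\to\sigma'}\Lambda_{\sigma'}$. A contact order at a point mapping to the stratum has a class in this set, unchanged by generization. A class is *monodromy-free* if it has at most one representative in each $\Lambda_{\sigma'}$.

A *decorated global type* $\tau$ consists of:

- a connected graph $G$, with a genus and a curve class at each vertex;
- a cone $\sigma(\gamma)$ for each vertex, edge or leg $\gamma$;
- a global contact order $\bar u(\gamma)$ for $\sigma(\gamma)$, for each oriented edge or leg $\gamma$.

A *weak marking* of a punctured map by $\tau$ presents $\underline C$ as glued according to $G$ from pre-stable curves $\underline C_v$ of the given genera and classes. For an edge or leg $\gamma$, write $\underline C_\gamma$ for the corresponding section. We require:

- **(W1)** each $\underline C_\gamma$ maps scheme-theoretically to the stratum of $\sigma(\gamma)$;
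- **(W2)** the contact order along each edge or leg $\gamma$ has class $\bar u(\gamma)$.

For the target $\mathcal X$, curve classes are labels on components. They amount to an étale base change of the stacks of curves $\underline C_v$, and may be kept or forgotten throughout.

We regard $\mathfrak M'(\tau)$ and $\mathscr M'(\tau)$ as categories of weakly marked maps fibered over fs log schemes. The *basic* maps, from which all others arise by unique pull-back, are the strict points of the log stacks representing them. The evaluation stack is
$$\mathfrak M'^{\mathrm{ev}}(\tau)=\mathfrak M'(\tau)\times_{\prod_{\mathbf S}\underline{\mathcal X}}\textstyle\prod_{\mathbf S}\underline X,$$
with log structure pulled back from $\mathfrak M'(\tau)$.

Splitting replaces each $E\in\mathbf E$, in $G$ and in $\mathbf S$, by two legs with cone $\sigma(E)$ and contact orders $\pm\bar u(E)$. A $W$-point of a stack with a tilde includes a logarithmic section $W\to C^\circ$ through each node in $\mathbf E$, respectively through each new marking.

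## 3. The stack of punctured maps

### 3.1. Removing the punctures

From ordinary logarithmic Gromov–Witten theory we quote only the case without marked points.

**Theorem 3.1** (Wise; Gross–Siebert). *Let $S$ be a log scheme of finite type with a global chart. Let $Y\to S$ be a log morphism whose underlying morphism is a projective pre-stable curve. Let $H(Y/S)$ send $W\to S$ to the set of unmarked log curves $C/W$ with underlying curve $\underline Y_W$, equipped with an $S$-morphism $C\to Y$ lifting the projection.*

1. *$H(Y/S)$ is a log algebraic space, locally of finite type over $S$.*
2. *If $M_Y$ is Zariski, the ghost stalks of $H(Y/S)$ are the basic monoids $Q$, given by*
$$Q^\vee=\Big\{(V_\eta,\ell_q)\in\prod_\eta\operatorname{Hom}(\overline M_{Y,\eta},\mathbb N)\times\prod_q\mathbb N\ \Big|\ V_{\eta'}-V_\eta=\ell_qu_q\Big\}.\tag{3.1}$$
*Here $\eta$ runs over the generic points of the fiber and $q$ over its nodes, with branches $\eta,\eta'$.*
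3. *If moreover $\overline M_Y^{\mathrm{gp}}\otimes\mathbb Q$ is globally generated, then $H(Y/S)$ is proper over $S$.*

Part (1) is [Wi, Thm. 1.1], applied to the universal log curve structure of [Kf] and followed by saturation. Local finiteness holds because the functor commutes with filtered colimits of rings. In the Zariski case, $H(Y/S)$ is the fiber over the identity map of the stack of stable log maps to $Y/S$. So (2) is [GS, Props. 1.19, 1.24] and (3) is [GS, Thms. 0.2, 3.9]. None of these results requires $Y$ to be log smooth.

**Proposition 3.2.** *Let $S\to B$ be strict and of finite type, $\underline C/\underline S$ a marked pre-stable curve, and $N$ an fs log structure on $\underline C$ under $M_B$. Let $\mathcal P$ send $W\to S$ to the set of log curve structures on $\underline C_W$ together with a meromorphic $\varphi$ under $M_B$. Then, étale locally on $S$,*
$$\mathcal P=\coprod_uH(Y^u/S^u),\qquad Y^u=(\underline C_{S^u},N^u),$$
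*with $S^u\subset S$ strict and closed. The log structure $N^u$ equals $N$ away from the markings and is Zariski if $N$ is. Its ghost sheaf is a quotient of $\overline N$.*

*Proof.* We treat one marking $p$; the same construction is made at each.

*Step 1. Charts.* Fix a geometric point $t$ of $S$ and put $P=\overline N_{p(t)}$. After shrinking $S$, the curve is projective, and there is an étale neighborhood $C_p$ of $p$ which is an isomorphism over $p$ and contains no other special point. We may assume it carries an equation $x$ of $p$ and a chart $c:P\to N$. If $N$ is Zariski, take $C_p$ open. We may also assume that $M_B\to N$ is given, up to units, by a homomorphism of charts $\theta:Q_B\to P$. Put $a_m=\alpha(c(m))$.

*Step 2. The locus $S^u$.* For $\varphi\in\mathcal P(W)$, the slope $u(m)$ of $\varphi(c(m))$ along $p$ is locally constant on $W$. So $\mathcal P$ is a disjoint union indexed by the $u\in\operatorname{Hom}(P,\mathbb Z)$ with $u\theta=0$. On the part indexed by $u$, Lemma 2.1 gives
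$$x^{u(m)}\mid a_m\ \text{ if }u(m)>0,\qquad x\mid a_m\ \text{ if }u(m)<0.\tag{3.2}$$
Each $\mathcal O_{C_p}/(x^k)$ is a finite free $\mathcal O_S$-module, so (3.2) defines a closed subscheme $S^u\subset S$.

*Step 3. The twist.* Over $S^u$, the homomorphism
$$P\longrightarrow\mathcal O_{C_p},\qquad m\longmapsto x^{-u(m)}a_m$$
is a chart for an fs log structure. Away from $p$, the map $m\mapsto x^{-u(m)}c(m)$ identifies this log structure with $N$. The two glue to give $N^u$. Since $u\theta=0$, the map from $M_B$ extends to $N^u$.

If $a_m$ is a unit at a point of $p$, then $u(m)=0$ by (3.2), so its twist is also a unit. Hence $\overline N^u$ is a quotient of $\overline N$.

*Step 4. The comparison.* Forgetting the log structure of the markings is a bijection $C\mapsto C'$ from marked to unmarked log curve structures on $\underline C_W$. A morphism $\varphi$ is meromorphic along $p$ with slopes $u$ exactly when each $x^{-u(m)}\varphi(c(m))$ is locally of the form $hw$. In that case $w\in M_W$ by Lemma 2.1, and compatibility with $\alpha$ follows by density. So the condition says that $\varphi$ extends to a morphism $N^u\to M_{C'}$ along $p$. At a node, $\varphi$ is meromorphic exactly when it extends, by Lemma 2.1(1). ∎

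### 3.2. Algebraicity and properness

We prove these parts of Theorem A for weak markings.

Consider ordinary maps from $G$-marked curves to $\underline{\mathcal X}$ over $\underline B$. They form an algebraic stack locally of finite type, because the curves are proper and flat and the target is quasi-separated with affine stabilizers [HR, Thm. 1.2]. Condition (W1) defines a closed substack $\mathfrak H$, since each $\underline C_\gamma$ is proper and flat. For stable maps to $\underline X$ with the given classes, the corresponding stack $\mathfrak H$ is Deligne–Mumford and proper over $B$ [BM].

Apply Propositions 2.3 and 3.2 and Theorem 3.1(1) on smooth charts $S\to\mathfrak H$. They show that punctured enhancements are represented over $\mathfrak H$ by log algebraic spaces locally of finite type. On a locally noetherian stack, a function invariant under generization is locally constant, so (W2) is open and closed. Thus $\mathfrak M'(\tau)$ and $\mathscr M'(\tau)$ are log algebraic stacks, and the second is Deligne–Mumford.

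Now let $M_X$ be Zariski and $\overline M_X^{\mathrm{gp}}\otimes\mathbb Q$ globally generated. The pairing of a contact order with a global section depends only on its class. After shrinking $S$, global sections span $P^{\mathrm{gp}}\otimes\mathbb Q$, so at most one $u$ is compatible with $\tau$. Hence $\mathscr M'(\tau)\times_{\mathfrak H}S$ is open and closed in a single $H(Y^u/S^u)$. Global generation passes to the quotient $\overline N^u$, so this space is proper over $S$ by Theorem 3.1(3). Therefore $\mathscr M'(\tau)$ is proper over $B$. ∎

### 3.3. Markings

In [ACGS], the marked stack $\mathfrak M(\tau)$ is a strict closed substack of $\mathfrak M'(\tau)$ cut out by a monoid ideal, and $\mathscr M(\tau)$ is its preimage. They inherit the properties just proved. For non-simple $X$ we take this closed substack as part of the definition and need nothing further about it. For the rest of §3 let $X$ be simple. We recall the ideal and check that it is coherent.

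Twisting changes nothing at generic points or nodes. So the ghost stalk $Q$ at a geometric point of $\mathfrak M'(\tau)$ is given by (3.1), with $N$ in place of $M_Y$. This is the basic monoid of [ACGS]. By duality, every element of $Q$ has a multiple which is a sum of *generators* $\bar\rho_q$ and $\operatorname{val}_\eta(m)$, where $m\in\overline N_\eta$.

Call $\bar\rho_q$ *free* if $q$ is not indexed by an edge of $G$. Call $\operatorname{val}_\eta(m)$ *free* if $m\in\sigma(v)^\perp$, where $\eta\in\underline C_v$. The remaining generators are killed by $\alpha$, because the nodes indexed by $G$ persist and (W1) holds. Let $F\subset Q$ be the face generated by the free generators, and put $I=Q\setminus F$. A weak marking is a *marking* if $\alpha(I)=0$.

We use the following device twice. Locally on the base there are finitely many *test sections* of $U$ meeting every component of every fiber. Indeed, choose them for one fiber and use the openness of ampleness. The map $\operatorname{val}_z$ along a test section factors through the surjection $\overline N_z\to\overline N_\eta$, so it computes $\operatorname{val}_\eta$.

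**Lemma 3.3.** *The ideals $I$ are the stalks of a coherent ideal, and $\mathfrak M(\tau)\subset\mathfrak M'(\tau)$ is defined by a locally nilpotent ideal.*

*Proof.* Some multiple of any element of $I$ involves a non-free generator. So $\alpha(I)$ is nilpotent near the given point. The face $F'\subset Q$ that becomes invertible at a nearby point is therefore contained in $F$.

Charts for $N$ along the test sections show that the free generators at the nearby point are the images of the original ones, with smoothed nodes contributing $0$. They generate the face $F/F'$ of $Q/F'$, whose complement is the image of $I$. ∎

### 3.4. Idealized smoothness

Let $K$ be the ideal on $\mathfrak M(\tau)$ generated by $I$, by the $\bar\rho_E$ for edges $E$ of $G$, and by the following values:

- **(a)** $\operatorname{val}_z(m)$ for $m\in J_{\sigma(\gamma)}$ with $u_z(m)=0$, where $z$ is the section of an edge or leg $\gamma$, or a test section in the curve of a vertex $\gamma$;
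- **(b)** $\operatorname{val}_z(m)$ for $z$ a marking and $u_z(m)<0$.

This is the canonical idealized structure of [ACGS]. For $\mathfrak M'(\tau)$, omit $I$. The ideal is coherent, because locally (a) and (b) are the images of fixed subsets of finitely many charts.

Condition (W1) says that $\alpha(\varphi(m))$ vanishes on $\underline C_\gamma$ for $m\in J_{\sigma(\gamma)}$. For a vertex this can be tested on $U$. For an edge or leg it is automatic when the slope is nonzero. So (W1) holds exactly when $\alpha$ kills the values (a). The values (b) are killed by Lemma 2.1(2). In particular $\alpha(K)=0$.

Let $\mathbf M_G$ be the log stack of $G$-marked curves over $\Bbbk$, with the ideal generated by the $\bar\rho_E$. Locally it is a stratum of a normal crossings divisor in a smooth stack, so it is idealized log smooth. The next statement therefore completes the proof of Theorem A.

**Proposition 3.4.** *The morphism $\mathfrak M(\tau)\to\mathbf M_G\times_\Bbbk B$ is idealized log étale, and likewise for $\mathfrak M'(\tau)$.*

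*Proof.* Consider a lifting problem along a strict, idealized strict square-zero extension $T_0\subset T$. We have a log curve $C_T$ and a punctured map $f_0:C^\circ_{T_0}\to\mathcal X$. Moreover $\alpha_T$ kills the image of $K$ in $\overline M_{T_0}=\overline M_T$.

Any extension of $f_0$ must have as its puncturing the preimage of $\overline M_{C^\circ_{T_0}}$ in $M^{\mathrm{gp}}_{C_T}$. By (b) and Lemma 2.1, this preimage is a puncturing $C_T^\circ$. Since $\mathcal X\to B$ is log étale, $f_0$ extends uniquely to $C_T^\circ$.

Pre-stability and (W2) depend only on ghost sheaves. Condition (W1) follows from (a), and the marking condition from $I\subset K$. ∎

## 4. The perfect obstruction theory

We quote the standard obstruction theory for sections [BF, §6], [We, Thm. 1.1.1], [CJW, App. A]. Let $\pi:D\to\mathfrak N$ be a nodal curve over an algebraic stack and $\mathcal V\to D$ a smooth representable morphism. Let $\mathscr S$ be an open algebraic substack of the stack of its sections, with universal section $s$. Then the differential of $s$ gives a canonical perfect obstruction theory
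$$(R\pi_*s^*\Theta_{\mathcal V/D})^\vee\longrightarrow\mathbb L_{\mathscr S/\mathfrak N},\tag{4.1}$$
compatible with base change in $\mathfrak N$.

### 4.1. Removing the point conditions

**Lemma 4.1.** *Let $Z\subset D$ be a disjoint union of sections through the smooth locus, and let $e:Z\to\mathcal V$ be a section over $Z$. There is a smooth representable $\mathcal V'\to D$ with a $D$-morphism $\beta:\mathcal V'\to\mathcal V$ such that:*

1. *sections of $\mathcal V'$ correspond to sections of $\mathcal V$ restricting to $e$;*
2. *$\Theta_{\mathcal V'/D}=\beta^*\Theta_{\mathcal V/D}(-Z)$.*

*Its formation is canonical and commutes with base change in $\mathfrak N$.*

*Proof.* We ask for (1) over every $D$-scheme on which $Z$ pulls back to a Cartier divisor. This property characterizes a smooth $\mathcal V'$ and is stable under base change in $\mathfrak N$. So we may work locally, with $Z=\{x=0\}$.

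If $\mathcal V=\mathbb A^n_D$ and $e=0$, take $\mathcal V'=\mathbb A^n_D$ and let $\beta$ be multiplication by $x$. Both properties are clear.

In general, there are locally étale maps $\mathcal V\leftarrow\mathcal V_0\to\mathbb A^n_D$ and a lift $e_0$ of $e$ whose image is the preimage of the zero section over $Z$. Pull the model back to $\mathcal V_0$. Then glue it to $\mathcal V|_{D\setminus Z}$ along the étale map $\mathcal V_0|_{D\setminus Z}\to\mathcal V|_{D\setminus Z}$. Property (1) persists, because a section extending $e$ lifts uniquely, on an étale neighborhood of $Z$, to one extending $e_0$. Property (2) is étale local. ∎

### 4.2. The obstruction theory for punctured maps

Take $\mathfrak N=\mathfrak M^{\mathrm{ev}}(\tau)$, with or without a prime. Let $D$ be its universal curve normalized at the nodes in $\mathbf S$, with $Z$ as in §1.3, and put
$$\mathcal V=D\times_{\underline{\mathcal X}}\underline X.$$
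The evaluation data provide $e:Z\to\mathcal V$.

Since $X\to\mathcal X$ is strict, lifting a punctured map from $\mathcal X$ to $X$ means lifting its underlying map. A lift with the prescribed evaluations is the same as a section of $\mathcal V$ restricting to $e$. Indeed, such a section takes the same value at the two preimages of each node in $\mathbf S$, so it descends.

Thus $\mathscr M(\tau)$ is the open substack of the stack of sections of $\mathcal V'$ defined by stability and the curve classes. Since $\Theta_{\underline X/\underline{\mathcal X}}=\Theta_{X/B}$, Lemma 4.1(2) and (4.1) give the obstruction theory of Theorem B.

### 4.3. Independence of choices

We prove the second assertion of Theorem B. It is needed only to compare our $\varepsilon^!$ with that of [ACGS].

The universal curve over $\mathscr M(\tau)$ is projective, so $\mathbb G^\vee$ is represented by a complex of vector bundles $T_0\to T_1$ [Be, Prop. 5]. By the construction of Chow groups in [Kr], it suffices to compare the virtual pull-backs of the fundamental class of an integral stack $\mathfrak Z$ representable over $\mathfrak N$.

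Let $\mathfrak C$ be the intrinsic normal cone of $\mathscr M(\tau)\times_{\mathfrak N}\mathfrak Z$ over $\mathfrak Z$. Two obstruction theories give two embeddings $\mathfrak C\subset[T_1/T_0]$, with preimages cones $\mathsf C_1,\mathsf C_2\subset T_1$. The cone $\mathsf C_{12}=\mathsf C_1\times_{\mathfrak C}\mathsf C_2$ is an extension of each $\mathsf C_i$ by $T_0$. Hence their Segre classes agree [Fu, Ex. 4.1.6]:
$$s(\mathsf C_1)=c(T_0)\cap s(\mathsf C_{12})=s(\mathsf C_2).$$
The virtual class $0^![\mathsf C_i]$ is the part of $c(T_1)\cap s(\mathsf C_i)$ in the virtual dimension [Fu, Ex. 4.1.8]. It is therefore independent of $i$. ∎

## 5. Splitting and gluing

### 5.1. Gluing at a node

Fix a log scheme $W$ over $B$ and a marked nodal curve $\underline C/\underline W$. Let $q$ be a nodal section with ordered branches, and let $\underline D$ be the normalization along $q$, with new markings $p_1,p_2$. The two curves have the same $U$. A germ of $j_*M_U^{\mathrm{gp}}$ at $q$ is a pair of germs at $p_1$ and $p_2$.

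In these terms the generator $\mathsf x$ at the node is the pair $(x,\rho/y)$. So a morphism $\varphi$ that is meromorphic on $C$ is meromorphic on $D$. By Proposition 2.3, this defines the splitting morphisms. They agree with those of [ACGS], which also leave the map on $U$ unchanged.

**Lemma 5.1.** *There is a canonical bijection, compatible with base change and changing nothing away from $q$, between*

- *log curve structures $C/W$ with a logarithmic section $s$ through $q$, and*
- *log curve structures $D/W$ with logarithmic sections $s_1,s_2$ through $p_1,p_2$.*

*Under this bijection,*
$$M^{\mathrm{gp}}_{C,q}=\Big\{(\mu_1,\mu_2)\in M^{\mathrm{gp}}_{D,p_1}\times M^{\mathrm{gp}}_{D,p_2}\ \Big|\ s_1^\flat\mu_1=s_2^\flat\mu_2,\ \ \operatorname{slope}\mu_1+\operatorname{slope}\mu_2=0\Big\},\tag{5.1}$$
*and $s^\flat(\mu_1,\mu_2)=s_1^\flat\mu_1$.*

*Proof.* Work locally on $W$. Choose equations $x,y$ of $p_1,p_2$, each extended by zero to the other branch. Write $h(q)$ for the restriction of a function $h$ to the section $q$.

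*Step 1. Log structures at the node.* A log curve structure has generators $\mathsf x,\mathsf y$ with $\mathsf x\mathsf y=\rho\in M_W$ and $\alpha(\rho)=0$. Extend a unit $h$ on the first branch by $h(q)$ on the second. The substitution
$$(\mathsf x,\mathsf y,\rho)\longmapsto\big(h\mathsf x,\ h(q)h^{-1}\mathsf y,\ h(q)\rho\big)\tag{5.2}$$
multiplies $\alpha(\mathsf x)$ by $h$ and fixes $\alpha(\mathsf y)$. Using this on both branches, we arrange that $\alpha(\mathsf x)=x$ and $\alpha(\mathsf y)=y$.

The generators are then unique. If $(a\mathsf x,b\mathsf y)$ is another choice, then $a=1$ on the first branch, $b=1$ on the second, and $ab$ comes from $W$. Restriction to $q$ gives $ab=1$, and hence $a=b=1$. So log curve structures near $q$ correspond to elements $\rho\in M_W$ with $\alpha(\rho)=0$.

*Step 2. Sections.* A section $s$ is a factorization $\rho=\lambda_1\lambda_2$ with $\alpha(\lambda_1)=\alpha(\lambda_2)=0$, through $\lambda_1=s^\flat\mathsf x$ and $\lambda_2=s^\flat\mathsf y$. Sections $s_1,s_2$ are likewise given by the images $\lambda_1,\lambda_2$ of the generators at $p_1,p_2$. So on both sides the data near $q$ are a pair of elements of $M_W$ killed by $\alpha$.

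By (5.2), replacing $x$ by $hx$ changes the pair to $(h(q)\lambda_1,\lambda_2)$ on both sides, and symmetrically for $y$. The bijection is therefore independent of the coordinates and globalizes.

*Step 3. Monomials.* Germs at $p_1$ and $p_2$ can be written uniquely as
$$\mu_1=h_1w_1(x/\lambda_1)^{n_1},\qquad\mu_2=h_2w_2(y/\lambda_2)^{n_2},\qquad h_i(p_i)=1,$$
and then $w_i=s_i^\flat\mu_i$. The units $h_1,h_2$ always glue. Germs at $q$ can be written as $hw(\mathsf x/\lambda_1)^n$ with $h(q)=1$, and $s^\flat$ sends such a germ to $w$. Since
$$\mathsf x/\lambda_1=(x/\lambda_1,\ \lambda_2/y),$$
the pair $(\mu_1,\mu_2)$ is a germ at $q$ exactly when $w_1=w_2$ and $n_1=-n_2$. ∎

**Proposition 5.2.** *Let $Y$ be any log algebraic stack over $B$. Splitting is an equivalence between*

- *punctured maps $f:C^\circ\to Y$ with a logarithmic section $s$ through $q$, and*
- *punctured maps $g:D^\circ\to Y$ with sections $s_i:W\to D^\circ$ through $p_i$, and an isomorphism $gs_1\cong gs_2$ over $B$ under which $u_{p_1}+u_{p_2}=0$.*

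*It identifies $fs$ with $gs_1$.*

*Proof.* An ordinary map $\underline f$ is equivalent to an ordinary map $\underline g$ with an isomorphism $\underline gp_1\cong\underline gp_2$, because pinching two sections is a pushout of algebraic stacks [AGV, App. A]. Fix these data, put $N=\underline f^*M_Y$, and match $(C,s)$ with $(D,s_1,s_2)$ by Lemma 5.1.

By Proposition 2.3, both $f$ and $g$ are given by a morphism $\varphi:N|_U\to M_U$. By (5.1), $\varphi$ is meromorphic at $q$ exactly when it is meromorphic at $p_1$ and $p_2$ and satisfies
$$s_1^\flat\varphi=s_2^\flat\varphi,\qquad u_{p_1}+u_{p_2}=0.$$
It remains to see that $s_i$ then lifts, necessarily uniquely, from $D$ to $D^\circ$. This holds because $M_{D^\circ}$ is generated by $M_D$ and $\varphi(N)$, and $s_i^\flat\varphi=s^\flat f^\flat$ is a morphism of log structures. ∎

### 5.2. Gluing the moduli stacks

*Proof of Theorem D.* Apply Proposition 5.2 with $Y=\mathcal X$ at each edge in $\mathbf E$. Conditions (W1) and (W2) are imposed separately on each vertex, edge and leg. So a weak marking of the glued map by $\tau$ is the same as weak markings of its pieces by the $\tau_i$. This identifies $\widetilde{\mathfrak M}'(\tau)$ with the locus in
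$$\textstyle\prod_i\widetilde{\mathfrak M}'(\tau_i)\times_{\prod_{\mathbf E}\mathcal X\times_B\mathcal X}\prod_{\mathbf E}\mathcal X$$
where $u_{p_1}+u_{p_2}=0$ for every pair of new markings.

The locus is open and closed, since slopes of the elements of a chart are locally constant. At any point of the fiber product, $u_{p_1}$ and $-u_{p_2}$ represent $\bar u(E)$ in the same lattice. They agree if $\bar u(E)$ is monodromy-free.

Finally, $X\to\mathcal X$ is strict, so a log morphism $W\to X$ is a log morphism $W\to\mathcal X$ with an ordinary lift. Adding such lifts at the sections in $\mathbf S$ to both sides gives the statement for evaluation stacks. ∎

### 5.3. Gluing at the virtual level

*Proof of Theorem C.*

*Step 1. Finiteness.* Integralization and saturation are finite [Og, Prop. III.2.1.5], and $\Delta$ is a closed immersion on underlying schemes. So by Theorem D the first map in
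$$\textstyle\widetilde{\mathfrak M}'^{\mathrm{ev}}(\tau)\longrightarrow\prod_i\widetilde{\mathfrak M}'^{\mathrm{ev}}(\tau_i)\longrightarrow\prod_i\mathfrak M'^{\mathrm{ev}}(\tau_i)$$
is finite and representable. So is the second, because logarithmic sections through a marking are represented by the saturation of that marking, with the log structure of $C^\circ$.

The map $\widetilde{\mathfrak M}'^{\mathrm{ev}}(\tau)\to\mathfrak M'^{\mathrm{ev}}(\tau)$ is an isomorphism on underlying stacks. Indeed, for each node it only pushes out the log structure along the diagonal $\mathbb N\to\mathbb N^2$, which is integral and saturated. Hence $\delta^{\mathrm{ev}}$ is finite and representable.

*Step 2. Base change.* The curve $D$ of §4.2 is already normalized at the nodes in $\mathbf E\subset\mathbf S$. So the datum $(D,Z,\mathcal V,e)$ for $\tau$ is the pull-back under $\delta^{\mathrm{ev}}$ of the disjoint union of the data for the $\tau_i$. By Lemma 4.1, the same holds for $\mathcal V'$. Stability and curve classes are imposed separately on each $\underline C_v$.

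Hence the square is cartesian, $\delta$ is finite and representable, and the obstruction theory (4.1) pulls back. The square without primes, when defined, is a base change of this one.

*Step 3. Push-forward.* Finite morphisms are projective. In a cartesian square with pulled-back obstruction theory, virtual pull-back commutes with projective push-forward [Ma, Thm. 4.1]. This gives $\hat\varepsilon^!\delta^{\mathrm{ev}}_*=\delta_*\varepsilon^!$. ∎

### 5.4. Realizable types

A type is *realizable* if it is the type of a tropical map. There are then points $V_v$ in the interior of $\sigma(v)$, lengths $\ell_E>0$, and representatives $u_E\in\Lambda_{\sigma(E)}$ of $\bar u(E)$, with $V_{v'}-V_v=\ell_Eu_E$ for each edge $E$ from $v$ to $v'$.

**Lemma 5.3.** *If $X$ is simple and $\tau$ is realizable, then the contact orders of its edges are monodromy-free, and splitting preserves markings.*

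*Proof.* The maps in $\operatorname{colim}_{\sigma\to\sigma'}\Lambda_{\sigma'}$ are injective and restrict to the identity on $\Lambda_\sigma$. So a class represented in $\Lambda_\sigma$ has no other representative. This proves the first claim.

At a geometric point of $\mathfrak M'(\tau)$, give each $\eta\in\underline C_v$ the position $V_v$. Give the nodes indexed by $G$ the lengths $\ell_E$, and all other nodes length $0$. By the first claim, this is a real solution of (3.1). It vanishes on the free generators and is positive on the others. So all non-free generators lie in $I$.

Let $I_i\subset Q_i$ be the marking ideal for $\tau_i$. A multiple of any element of $I_i$ involves a non-free generator, and $Q_i\to Q$ sends this to a non-free generator. Since $I$ is prime, $I_i$ maps into $I$. ∎

**Example 5.4.** Some hypothesis on $\tau$ is needed for the second claim. Let $B=\operatorname{Spec}\Bbbk$ and $\Sigma=\mathbb R_{\geq0}$. Join $v_1$ to $v_2$ by two edges of contact orders $2$ and $3$, and join $v_2$ to $v_3$ by an edge $E$ of contact order $0$. Let $\sigma(v_3)=0$ and let all other cones be $\mathbb R_{\geq0}$.

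At a point with this dual graph, $Q$ is free on elements $a,b,\ell$. The vertex positions are $a,\ a+6b,\ a+6b$, and the edge lengths are $3b,\ 2b,\ \ell$. The position of $v_3$ is a free generator, so $I=(\ell)$. After splitting $E$, the piece containing $v_1$ has $I_1=(a,b)$. The chart $(a,b,\ell)\mapsto(0,\epsilon,0)$ over $\Bbbk[\epsilon]/(\epsilon^2)$ therefore gives a marked map whose first piece is only weakly marked.
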